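\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{The number of hypergraphs without a given expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion $F^{(r)}$ of a $k$-uniform hypergraph $F$ is obtained by adding $r-k$ new vertices to each edge of $F$. We prove that if no vertex lies in all the edges of $F$, then the number of $F^{(r)}$-free $r$-uniform hypergraphs on $n$ vertices is $2^{(1+o(1))\ex_r(n,F^{(r)})}$ for every $r \ge k+2$, and is $2^{\Theta(\ex_r(n,F^{(r)}))}$ for $r=k+1$. We also show that the sharper estimate can fail when $r=k+1$. No knowledge of the Tur\'an number is required. Both upper bounds come from a general estimate for the number of maximal $H$-free hypergraphs, which applies whenever any two edges of $H$ can be separated by fewer than $r$ vertices.
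\end{abstract}
\maketitle

\section{Introduction}
A guiding principle of asymptotic enumeration is that the structures avoiding a fixed configuration are not much more numerous than the substructures of a single largest one. For an $r$-uniform hypergraph (or \emph{$r$-graph}) $H$, let $\Forb_r(n,H)$ be the family of $r$-graphs on $[n]=\{1,\dots,n\}$ containing no copy of $H$, and let the \emph{Tur\'an number} $\ex_r(n,H)$ be the largest number of edges in a member of this family. Taking subgraphs shows that $|\Forb_r(n,H)| \ge 2^{\ex_r(n,H)}$. The principle has a weak form,
\begin{equation}\label{weak}
|\Forb_r(n,H)| = 2^{O(\ex_r(n,H))},
\end{equation}
and a strong form,
\begin{equation}\label{strong}
|\Forb_r(n,H)| = 2^{(1+o(1))\ex_r(n,H)},
\end{equation}
both of which go back to questions of Erd\H{o}s about graphs.

Erd\H{o}s, Frankl and R\"odl~\cite{EFR} proved~\eqref{strong} for all non-bipartite graphs, and Nagle, R\"odl and Schacht~\cite{NRS} proved it for all $r$-graphs that are not $r$-partite. For bipartite graphs, the strong form has had to be examined case by case. Kleitman and Winston~\cite{KW} proved~\eqref{weak} for $C_4$, and Yang~\cite{Y1,Y2} recently proved~\eqref{strong} for $C_4$, $K_{2,t}$ and $K_{3,3}$, whereas Morris and Saxton~\cite{MS} showed that~\eqref{strong} is false for $C_6$.

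For $r\ge3$, a central class of examples is formed by the expansions; see~\cite{MV} for a survey. Given a $k$-graph $F$ and $r>k$, the \emph{expansion} $F^{(r)}$ is the $r$-graph obtained by adding $r-k$ new vertices to each edge of $F$, with different vertices for different edges. The expansions of graph cycles are the linear cycles. Balogh, Narayanan and Skokan~\cite{BNS} proved~\eqref{weak} for these, confirming a conjecture of Mubayi and Wang~\cite{MW}, and asked whether~\eqref{strong} holds too. Jiang and Longbrake~\cite{JL} obtained sharp estimates for hypertrees with two vertices of degree one in each edge, and deduced a positive answer for $r\ge5$. Balogh, Garcia and Methuku~\cite{BGM} then gave a positive answer for all $r\ge3$. In all these cases the Tur\'an number is known asymptotically, and the sharp counts rest on supersaturation theorems at that known value.

The most general result so far is due to Ferber, McKinley and Samotij~\cite{FMS}. They proved~\eqref{weak} when $\ex_r(n,H)=\Theta(n^\alpha)$ for some $\alpha$ exceeding the exponent given by the probabilistic deletion method. Assuming only the lower bound $\ex_r(n,H)=\Omega(n^\alpha)$, they obtained~\eqref{weak} along an infinite sequence of $n$. They asked under what conditions on an $r$-partite $H$ one has~\eqref{weak} for all $n$.

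Our main result establishes~\eqref{weak} for the expansions of every hypergraph whose edges have no common vertex, and~\eqref{strong} in all uniformities but one.

\begin{theorem}\label{t:main}
Let $r>k\ge2$, and let $F$ be a $k$-graph with at least two edges in which no vertex belongs to every edge. There exists $C=C(F,r)>0$ such that
\[ |\Forb_r(n,F^{(r)})| \le 2^{C\,\ex_r(n,F^{(r)})} \]
for all $n\in\N$. If $r\ge k+2$, or if $r=k+1$ and $\ex_r(n,F^{(r)})/n^{k}\to\infty$, then
\[ |\Forb_r(n,F^{(r)})| = 2^{(1+o(1))\ex_r(n,F^{(r)})}. \]
\end{theorem}

In particular,~\eqref{strong} holds in every uniformity $r\ge4$ for the expansion of every graph that is not a star. It also holds for $K_{s,t}^{(3)}$ when $s\ge4$ and $t>(s-1)!$, since the Tur\'an number is then $\Theta(n^{3-3/s})$ by~\cite{KMV}; here~\eqref{weak} was known from~\cite{FMS}. For $3$-uniform linear cycles, Theorem~\ref{t:main} gives the bound of~\cite{BNS} but not the sharp constant of~\cite{BGM}. Some exception is unavoidable when $r=k+1$, as our second result shows.

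\begin{theorem}\label{t:counter}
There is a $4$-graph $F$, in which no vertex belongs to every edge, such that $\ex_5(n,F^{(5)})=\Theta(n^4)$ and
\[ |\Forb_5(n,F^{(5)})| \ge 2^{1.05\,\ex_5(n,F^{(5)})} \]
for all sufficiently large $n$.
\end{theorem}

The only features of expansions that we use are that their edges have small intersections and are easy to separate from each other. For a set $X$ of edges of $H$, the \emph{boundary} $\partial X$ is the set of vertices that lie both in an edge of $X$ and in an edge of $H$ outside $X$. We say that $X$ \emph{separates} two edges if it contains exactly one of them. Let $\kappa(H)$ be the least $s$ such that any two edges of $H$ are separated by some $X$ with $|\partial X|\le s$. Taking $X$ to be a single edge shows that $\kappa(H)\le r$ for every $r$-graph $H$, and that $\kappa(F^{(r)})\le k$ for every $k$-graph $F$.

Write $\Max_r(n,H)$ for the family of members of $\Forb_r(n,H)$ that are maximal under inclusion, so that
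\begin{equation}\label{viamax}
|\Forb_r(n,H)| \le |\Max_r(n,H)|\cdot 2^{\ex_r(n,H)}.
\end{equation}
We shall deduce Theorem~\ref{t:main} from the following.

\begin{theorem}\label{t:max}
Let $H$ be an $r$-graph with at least two edges, and let $s$ be an integer with $\kappa(H)\le s<r$. There exists $C=C(H)>0$ such that the following hold for all $n\in\N$.
\begin{enumerate}[(i)]
\item We have $\log|\Max_r(n,H)| \le Cn^s\log n$.
\item If any two edges of $H$ share fewer than $s$ vertices, then
\[ \log|\Max_r(n,H)| \le Cn^s\log\left(2+\frac{\ex_r(n,H)}{n^s}\right). \]
\end{enumerate}
\end{theorem}

For example, for any graph $F$ with at least two edges and any $r\ge3$, the number of $F^{(r)}$-free $r$-graphs on $[n]$ is $2^{\ex_r(n,F^{(r)})+O(n^2\log n)}$. Theorem~\ref{t:max} also answers the question of Ferber, McKinley and Samotij for all $H$ with $\kappa(H)<r$ whose edges have no common vertex, and decides exactly which hypertrees in this class satisfy~\eqref{strong}. Here $H$ is a \emph{hypertree} if its edges can be listed as $e_1,\dots,e_m$ so that for each $i\ge2$ there is a $\pi(i)<i$ with $e_i\cap(e_1\cup\dots\cup e_{i-1})\subset e_{\pi(i)}$.

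\begin{corollary}\label{c:general}
Let $H$ be an $r$-graph with at least two edges and $\kappa(H)<r$, in which no vertex belongs to every edge.
\begin{enumerate}[(i)]
\item If no two edges of $H$ share $r-1$ vertices, then~\eqref{weak} holds. If in addition $\kappa(H)\le r-2$ or $\ex_r(n,H)/n^{r-1}\to\infty$, then~\eqref{strong} holds.
\item If two edges of $H$ share $r-1$ vertices, then
\[ \log|\Forb_r(n,H)| = \Theta\left(\ex_r(n,H)+n^{r-1}\log n\right). \]
\item If $H$ is a hypertree, in which case $\kappa(H)<r$ is automatic, then~\eqref{weak} and~\eqref{strong} are each equivalent to the condition that no two edges share $r-1$ vertices.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{t:max}, we assign to each $r$-graph a `profile', which records how certain pieces of $H$ can be embedded in it. The key point is that two $r$-graphs with the same profile share this profile with their union. It follows that every maximal $H$-free $r$-graph is determined by $O(n^s)$ of its edges, which gives the first part of the theorem. The same fact controls the $H$-free subgraphs of a random sample of any host hypergraph. From this we derive a balanced supersaturation theorem that needs no assumption on the growth of $\ex_r(n,H)$. The container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST} then gives the second part.

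Several earlier ideas enter the argument. Counting maximal families by means of the set-pair inequality of Bollob\'as~\cite{Bol} is an approach that Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} used for intersecting families; see~\cite{BDLST} for the case of forbidden matchings. The small sets of embeddings that we retain are representative families in the sense of Monien~\cite{Mon}, and our decomposition of $H$ is a version of the tree of Gomory and Hu~\cite{GH}. In the supersaturation argument, we avoid saturated sets as in~\cite{MS} and sample vertices as in~\cite{FMS}. The main difference from~\cite{JL,BGM} is that the hypergraphs inside which we finally count are themselves $H$-free, so we never need supersaturation close to the Tur\'an number.

Section~\ref{s:prelim} contains notation, the results that we quote, and the decomposition of $H$. Profiles are studied in Section~\ref{s:profiles} and balanced supersaturation in Section~\ref{s:supersat}. We prove the upper bounds in Section~\ref{s:proof} and Theorem~\ref{t:counter} in Section~\ref{s:counter}. Section~\ref{s:conc} gives some further consequences and an open problem.

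\section{Preliminaries}\label{s:prelim}
We identify a hypergraph $G$ with its edge set, so $|G|$ is its number of edges. For a set $X$ of edges, $V(X)$ denotes their union. Forbidden hypergraphs have no isolated vertices. An \emph{embedding} of $X$ in $G$ is an injection from $V(X)$ to the vertex set of $G$ that maps edges to edges. We write $\ex(G,H)$ for the largest size of an $H$-free subgraph of $G$.

The \emph{link} of a vertex set $S$ in $G$ is $\{e\setminus S: S\subset e\in G\}$, the \emph{degree} of $S$ is the size of its link, and $\Delta_j(G)$ is the largest degree of a $j$-set. A \emph{sunflower} with \emph{kernel} $S$ is a collection of edges any two of which intersect exactly in $S$. A vertex set is \emph{independent} if it contains no edge. Logarithms are natural unless a base is shown, and implicit constants may depend on the forbidden hypergraph.

We use the container theorem in the following form; see~\cite[Proposition~3.1]{BMS} and its restatement in~\cite[Section~3]{FMS}.

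\begin{theorem}\label{t:cont}
For every integer $m\ge2$ and every $c>0$, there exists $0<\delta<1/m$ with the following property. Let $\CH$ be an $m$-graph on $N$ vertices with at least one edge, and suppose that $0<\tau\le\delta$ satisfies $\Delta_j(\CH)\le c\tau^{j-1}|\CH|/N$ for all $j\in[m]$. Then there is a family of at most $(\eu/(m\tau))^{m\tau N}$ vertex sets, each of size at most $(1-\delta)N$, such that every independent set of $\CH$ lies in one of them.
\end{theorem}

The next two theorems, of Erd\H{o}s~\cite{Erd} and of Ruzsa and Szemer\'edi~\cite{RS} respectively, are needed only for Theorem~\ref{t:counter}. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{theorem}\label{t:erdos}
If $H$ is an $r$-partite $r$-graph, then $\ex_r(n,H)=o(n^r)$.
\end{theorem}

\begin{theorem}\label{t:rs}
A linear $3$-graph on $n$ vertices with no copy of the linear triangle $C_3^{(3)}$ has $o(n^2)$ edges.
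\end{theorem}

We now show that the separating sets in the definition of $\kappa(H)$ can be chosen to fit together.

\begin{proposition}\label{p:laminar}
Let $H$ have $m\ge2$ edges and let $\kappa(H)\le s$. There is a family $\CL$ of non-empty subsets of $H$, with $H\in\CL$, such that
\begin{enumerate}
\item $|\partial X|\le s$ for every $X\in\CL$,
\item any two edges of $H$ are separated by a member of $\CL$, and
\item any two members of $\CL$ are nested or disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
For $X\subset H$, put
\[ f(X)=|\partial X|+\frac{|X|\,|H\setminus X|}{m^2}, \]
so that $f(X)=f(H\setminus X)$. The \emph{corners} of two sets $X,Y\subset H$ are $X\cap Y$ and $H\setminus(X\cup Y)$, which we call \emph{opposite}, and $X\setminus Y$ and $Y\setminus X$, which we also call opposite. We say that $X$ and $Y$ \emph{cross} if all four corners are non-empty.

The function $|\partial X|=|V(X)|+|V(H\setminus X)|-|V(H)|$ is submodular, and $q(X)=|X|\,|H\setminus X|$ satisfies
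\[ q(X)+q(Y)-q(X\cap Y)-q(X\cup Y)=2|X\setminus Y|\,|Y\setminus X|. \]
Applying these facts to $X,Y$ and to $X,H\setminus Y$, we find that if $X$ and $Y$ cross, then any two opposite corners $P,Q$ satisfy
\begin{equation}\label{corners}
f(P)+f(Q)<f(X)+f(Y).
\end{equation}

Fix an edge $e_0$. For each pair of edges, choose a separating set that minimises $f$, and replace it by its complement if it contains $e_0$. The second term of $f$ is less than $1$, so each chosen set has a boundary of size at most $s$.

Suppose that the set $X$ chosen for $e,e'$ crosses the set $Y$ chosen for $g,g'$. A corner containing $e$ or $e'$ separates these two edges, so its $f$-value is at least $f(X)$. Likewise, a corner containing $g$ or $g'$ has $f$-value at least $f(Y)$. Let $\mathcal A$ consist of the two corners containing $e$ and $e'$, and let $\mathcal B$ consist of the two corners opposite to those containing $g$ and $g'$. By~\eqref{corners}, $\mathcal A$ and $\mathcal B$ are disjoint, so they partition the four corners. Exactly one member of $\mathcal B$ lies inside $Y$, so the same is true of $\mathcal A$. Also, exactly one member of $\mathcal A$ lies inside $X$. Hence $\mathcal A$ is a pair of opposite corners. So is $\mathcal B$, which therefore consists of the corners containing $g$ and $g'$. Now~\eqref{corners} gives both $2f(X)<f(X)+f(Y)$ and $2f(Y)<f(X)+f(Y)$, which is impossible.

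Thus no two chosen sets cross. As they all omit $e_0$, any two are nested or disjoint, and we obtain $\CL$ by adding $H$, whose boundary is empty.
\end{proof}

We call the members of $\CL$ \emph{pieces}; by the third property there are at most $2m$ of them. The \emph{children} of a piece $X$ are the maximal pieces properly contained in $X$. They are pairwise disjoint, and \emph{at most one edge of $X$ lies in no child of $X$}, because a piece separating two edges of $X$ must be properly contained in $X$.

\begin{proposition}\label{p:span}
Let $H$ be an $r$-graph with $\kappa(H)\le s$ in which any two edges share fewer than $s$ vertices. Then any $j\ge2$ edges of $H$ span at least $r+(j-1)(r-s)+1$ vertices.
\end{proposition}
\begin{proof}
The case $j=2$ is immediate. If $H'\subset H$ has $j\ge3$ edges, then $\kappa(H')\le s$, so Proposition~\ref{p:laminar} applies to $H'$. A minimal piece of $H'$ has no children and so consists of one edge. This edge has at least $r-s$ vertices in no other edge of $H'$. We remove it and apply induction.
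\end{proof}

\section{Profiles}\label{s:profiles}
Throughout this section and the next, $H$ is an $r$-graph with $m\ge2$ edges and $v$ vertices, and $\kappa(H)\le s<r$. We fix a family $\CL$ as in Proposition~\ref{p:laminar} and set
\[ \beta=2m^22^v. \]
Our goal here is the following container theorem, in which the containers are $H$-free.

\begin{theorem}\label{t:closure}
Let $U$ be a non-empty finite set. One can assign to each $H$-free $r$-graph $B$ on $U$ an $H$-free $r$-graph $\cl(B)\supset B$ on $U$ so that the following holds. Every $H$-free $r$-graph $G$ on $U$ satisfies $B\subset G\subset\cl(B)$ for some $B$ with $|B|\le\beta|U|^s$.
\end{theorem}
\begin{proof}
A \emph{test} is a triple $(X,\phi,T)$, where $X$ is a piece, $\phi\colon\partial X\to U$ is an injection, and $T\subset U$ has size at most $v-|V(X)|$. An $r$-graph $G$ on $U$ \emph{passes} this test if $\phi$ extends to an embedding of $X$ in $G$ whose image is disjoint from $T$; such an embedding is a \emph{witness}. The \emph{profile} of $G$ is the set of tests that it passes. Adding edges can only enlarge the profile, and $G$ is $H$-free precisely when it fails the test $(H,\emptyset,\emptyset)$.

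\begin{claim}\label{c:union}
If $G_1$ and $G_2$ have the same profile, then $G_1\cup G_2$ has this profile too.
\end{claim}
\begin{proof}
We show by induction on $|X|$ that every test $(X,\phi,T)$ passed by $G_1\cup G_2$ is passed by $G_1$ and $G_2$. Let $\psi$ be a witness in $G_1\cup G_2$, and let $X_1,\dots,X_t$ be the children of $X$, where possibly $t=0$. At most one edge of $X$ lies in no child. By symmetry, we may assume that $\psi$ maps this edge, if it exists, into $G_1$.

We now modify $\psi$ on $X_1,\dots,X_t$ in turn. At step $i$, put
\[ T_i=T\cup\psi\bigl(V(X)\setminus V(X_i)\bigr), \]
so that $|T_i|\le v-|V(X_i)|$. The restriction of the current $\psi$ to $V(X_i)$ shows that $G_1\cup G_2$ passes the test $(X_i,\psi|_{\partial X_i},T_i)$. By induction, this test has a witness $\psi_i$ in $G_1$, and we redefine $\psi$ to agree with $\psi_i$ on $V(X_i)$.

Since $\psi_i$ avoids $T_i$, the new map is injective and avoids $T$. It differs from the old one only on $V(X_i)\setminus\partial X_i$. These vertices lie in no edge of $H$ outside $X_i$, and in particular not in $\partial X$. Hence the new map still extends $\phi$, and the edges of $X\setminus X_i$ keep their images. After $t$ steps, $\psi$ is a witness in $G_1$. Thus $G_1$ passes the test, and so does $G_2$.
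\end{proof}

\begin{claim}\label{c:basis}
Every $r$-graph $G$ on $U$ has a subgraph with the same profile and at most $\beta|U|^s$ edges.
\end{claim}
\begin{proof}
Fix $X$ and $\phi$. Choose a minimal collection $\psi_1,\dots,\psi_q$ of embeddings of $X$ in $G$, all extending $\phi$, that contains a witness for every test $(X,\phi,T)$ passed by $G$. Let $W_i$ be the image of $\psi_i$. By minimality, for each $i$ there is a set $T_i$ with $|W_i|+|T_i|\le v$ that is disjoint from $W_i$ and meets $W_j$ for all $j\ne i$.

We bound $q$ by the usual set-pair argument. Colour $U$ red and blue uniformly at random. The $q$ events `$W_i$ is red and $T_i$ is blue' are pairwise disjoint, and each has probability at least $2^{-v}$, so $q\le2^v$.

There are at most $2m|U|^s$ pairs $(X,\phi)$, and each embedding uses at most $m$ edges. The edges used by all the chosen embeddings therefore form the required subgraph.
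\end{proof}

Define $\cl(B)$ to be the union of all $r$-graphs on $U$ that have the same profile as $B$. By Claim~\ref{c:union}, $\cl(B)$ has this profile as well, so it is $H$-free whenever $B$ is. Given an $H$-free $G$, the subgraph $B$ from Claim~\ref{c:basis} satisfies $B\subset G\subset\cl(B)$.
\end{proof}

We shall also need a consequence for random subgraphs.

\begin{proposition}\label{p:random}
Let $\Gamma$ be an $r$-graph on a non-empty set $U\subset[n]$, and let $R$ be obtained by retaining each edge of $\Gamma$ independently with probability $p$. Then
\[ \E[\ex(R,H)]\le 2p\,\ex_r(n,H)+\frac{p|\Gamma|}{4}+3\beta|U|^s. \]
\end{proposition}
\begin{proof}
Put $h=\beta|U|^s$. Theorem~\ref{t:closure}, applied to a largest $H$-free subgraph of $R$, gives
\[ \exp(\ex(R,H))\le\sum_B \mathbf{1}[B\subset R]\exp(|R\cap\cl(B)|), \]
where the sum is over the $H$-free $B\subset\Gamma$ with $|B|\le h$. Since $|\cl(B)|\le\ex_r(n,H)$, the term indexed by $B$ has expectation at most
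\[ (\eu p)^{|B|}\bigl(1+(\eu-1)p\bigr)^{\ex_r(n,H)}\le(\eu p)^{|B|}\exp(2p\,\ex_r(n,H)). \]
Moreover,
\[ \sum_B(\eu p)^{|B|}\le(4\eu)^h\sum_{i\ge0}\binom{|\Gamma|}{i}(p/4)^i\le\exp(3h+p|\Gamma|/4). \]
The result follows from Jensen's inequality.
\end{proof}

\section{Balanced supersaturation}\label{s:supersat}
We now find a well-distributed collection of copies of $H$ in any $r$-graph on $[n]$ whose size is a large multiple of
\[ D=\max\{\ex_r(n,H),n^s\}. \]
What matters in the statement below is that $\tau|\Gamma|$, which governs the number of containers, is $O(n^s)$ however large $D$ may be.

\begin{theorem}\label{t:supersat}
Suppose that any two edges of $H$ share fewer than $s$ vertices. There exists $K=K(H)>1$ such that the following holds for all $n\in\N$. Let $\Gamma$ be an $r$-graph on $[n]$ with $|\Gamma|=tD$, where $t\ge K$, and put
\[ \tau=\frac{Kt^{-1/(rm)}n^s}{|\Gamma|}. \]
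Then there is an $m$-graph $\CH$ with vertex set $\Gamma$, whose edges are copies of $H$, such that
\begin{enumerate}
\item $|\CH|\ge2^{-m-2}\tau^{1-m}|\Gamma|$, and
\item $\Delta_j(\CH)\le2\tau^{j-m}$ for each $j\in[m]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis forces $s\ge1$. Set
\[ \gamma=12\beta(s+1)^s,\qquad \lambda=(8/t)^{1/r},\qquad \mu=\gamma(\lambda n)^s,\qquad p=\frac{\mu}{8D}, \]
and take $K=8\gamma^r$. Then $\lambda\le1/\gamma$ and $p\le\gamma\lambda^s/8<1$, and also $\tau<K/t\le1$.

Form $U\subset[n]$ by including each vertex independently with probability $\lambda$. Then form $R$ by including each edge of $\Gamma$ that lies inside $U$ independently with probability $p$. Note that $\E|R|=p\lambda^r|\Gamma|=\mu$. We first show that $R$ is on average far from being $H$-free.

\begin{claim}\label{c:far}
$\E[|R|-\ex(R,H)]\ge\mu/4$.
\end{claim}
\begin{proof}
Since $(\lambda n)^r\ge\lambda^r|\Gamma|=8D$, we have $\lambda n\ge1$. Counting ordered $s$-tuples of vertices of $U$ one entry at a time gives
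\[ \E[|U|^s]\le(\lambda n+s)^s\le(s+1)^s(\lambda n)^s. \]
We apply Proposition~\ref{p:random} conditionally on $U$, its conclusion being trivial if $U$ is empty, and obtain
\[ \E[\ex(R,H)]\le2pD+\frac{p\lambda^r|\Gamma|}{4}+3\beta(s+1)^s(\lambda n)^s. \]
Each of the three terms on the right equals $\mu/4$.
\end{proof}

On the other hand, any given part of a copy of $H$ is unlikely to appear in $R$.

\begin{claim}\label{c:spread}
If $\sigma$ consists of $j\ge1$ edges of a copy of $H$ in $\Gamma$, then $\Prob(\sigma\subset R)\le\tau^{j-1}\mu/|\Gamma|$.
\end{claim}
\begin{proof}
The probability is $p^j\lambda^{|V(\sigma)|}$, which equals $\mu/|\Gamma|$ when $j=1$. For $j\ge2$, Proposition~\ref{p:span} bounds it by
\[ p\lambda^r\,(p\lambda^{r-s})^{j-1}\lambda\le\frac{\mu}{|\Gamma|}\left(\frac{\gamma\lambda^{1/m}n^s}{|\Gamma|}\right)^{j-1}, \]
where we used $p\lambda^{r-s}=\gamma n^s/|\Gamma|$. Finally, $\gamma\lambda^{1/m}\le8\gamma t^{-1/(rm)}\le Kt^{-1/(rm)}$.
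\end{proof}

Let $\CH$ be a maximal collection of copies of $H$ in $\Gamma$ such that, for each $j\in[m]$, every set of $j$ edges of $\Gamma$ lies in at most $\lceil\tau^{j-m}\rceil$ members of $\CH$. As $\tau<1$, the second assertion of the theorem holds.

Call a set of $j$ edges \emph{saturated} if it lies in exactly $\lceil\tau^{j-m}\rceil$ members of $\CH$. Every copy of $H$ in $\Gamma$ contains a saturated set: a member of $\CH$ is itself saturated, and any other copy contains a saturated set by maximality. Deleting one edge from each saturated set contained in $R$ therefore leaves an $H$-free $r$-graph. By Claim~\ref{c:far}, the expected number of saturated sets in $R$ is at least $\mu/4$.

By double counting, there are at most $\binom mj|\CH|\tau^{m-j}$ saturated sets of size $j$, and Claim~\ref{c:spread} applies to each of them. Hence
\[ \frac\mu4\le\sum_{j=1}^m\binom mj|\CH|\tau^{m-j}\cdot\frac{\tau^{j-1}\mu}{|\Gamma|}\le\frac{2^m\tau^{m-1}\mu|\CH|}{|\Gamma|}, \]
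which rearranges to the first assertion.
\end{proof}

\section{Proof of the main result}\label{s:proof}
We begin with the bounds on the number of maximal $H$-free hypergraphs.

\begin{proof}[Proof of Theorem~\ref{t:max}]
By Theorem~\ref{t:closure}, each $G\in\Max_r(n,H)$ equals $\cl(B)$ for some $B\subset G$ with $|B|\le\beta n^s$. Consequently,
\begin{equation}\label{explicit}
|\Max_r(n,H)|\le\left(\binom nr+1\right)^{\beta n^s}\le n^{r\beta n^s},
\end{equation}
which proves (i).

For (ii), we use containers to reduce the number of choices for $B$. Write $\ell=\log(2+\ex_r(n,H)/n^s)$, so that $\ell\ge\log2$ and $\log(D/n^s)\le\ell$. Let $K$ be given by Theorem~\ref{t:supersat}, let $\delta$ be given by Theorem~\ref{t:cont} with $c=2^{m+3}$, and put $L=\max\{K/\delta,\beta\}$.

Suppose that $\Gamma$ is an $r$-graph on $[n]$ with $|\Gamma|=tD$ and $t>L$. The parameter $\tau$ of Theorem~\ref{t:supersat} is then at most $\delta$, and the $m$-graph $\CH$ satisfies $\Delta_j(\CH)\le2^{m+3}\tau^{j-1}|\CH|/|\Gamma|$ for each $j\in[m]$. Every $H$-free subgraph of $\Gamma$ is independent in $\CH$. Theorem~\ref{t:cont} thus provides a family $\mathcal C(\Gamma)$ of subgraphs of $\Gamma$, each of size at most $(1-\delta)|\Gamma|$, such that every $H$-free subgraph of $\Gamma$ lies in one of them. Since $1/\tau\le t^2D/n^s$, we have
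\begin{equation}\label{branch}
\log|\mathcal C(\Gamma)|\le mKt^{-1/(rm)}n^s(1+2\log t+\ell)=O\left(t^{-1/(2rm)}\ell n^s\right).
\end{equation}

Build a rooted tree whose root is the complete $r$-graph on $[n]$, by giving each node $\Gamma$ with more than $LD$ edges the members of $\mathcal C(\Gamma)$ as its successors. Every $H$-free $r$-graph on $[n]$ lies in a leaf, and every leaf has at most $LD$ edges. Along a path from the root, $t$ shrinks by a factor of $1-\delta$ or better at each step, and $t>1$ at each node that is not a leaf. The bounds~\eqref{branch} along the path are therefore dominated by a geometric series with sum $O(\ell n^s)$. A walk from the root that always moves to a uniformly random successor thus reaches any given leaf with probability at least $\exp(-O(\ell n^s))$. Hence there are $\exp(O(\ell n^s))$ leaves.

Each of the $r$-graphs $B$ above lies in a leaf, and a leaf has at most
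\[ \left(\frac{\eu LD}{\beta n^s}\right)^{\beta n^s}=\exp(O(\ell n^s)) \]
subgraphs with at most $\beta n^s$ edges. So $|\Max_r(n,H)|\le\exp(O(\ell n^s))$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
The $r$-sets containing a fixed vertex form an $H$-free $r$-graph. Hence $\ex_r(n,H)\ge\binom{n-1}{r-1}$, and $x=\ex_r(n,H)/n^{r-1}$ is bounded away from zero for $n\ge r$.

For (i), we apply Theorem~\ref{t:max}(ii) with $s=r-1$. Together with~\eqref{viamax}, it gives
\[ \log_2|\Forb_r(n,H)|\le\left(1+O\left(\frac{\log(2+x)}{x}\right)\right)\ex_r(n,H) \]
for all $n\ge r$. This proves~\eqref{weak}, and also~\eqref{strong} if $x\to\infty$. If $\kappa(H)\le r-2$, then Theorem~\ref{t:max}(i) gives $\log|\Max_r(n,H)|=O(n^{r-2}\log n)=o(\ex_r(n,H))$, and again~\eqref{strong} follows.

The upper bound in (ii) comes from~\eqref{viamax} and Theorem~\ref{t:max}(i). For the lower bound, note that an $r$-graph in which no two edges share $r-1$ vertices is $H$-free. If we build one greedily, then each edge rules out at most $rn$ of the $r$-sets. So there are at least $\binom nr/2$ choices at each of the first $q=\lfloor\binom nr/(2rn)\rfloor$ steps, which yields at least $(\binom nr/2)^q/q!\ge(rn)^q=n^{\Omega(n^{r-1})}$ distinct $r$-graphs. We combine this with the lower bound $2^{\ex_r(n,H)}$.

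For (iii), regard $e_{\pi(i)}$ as the parent of $e_i$ in a rooted tree. The edges containing a given vertex form a subtree. Thus the set consisting of $e_i$ and its descendants has its boundary inside $e_i\cap e_{\pi(i)}$, and it separates $e_i$ from every earlier edge. It follows that $\kappa(H)$ is at most the largest size of an intersection of two edges. If this size is at most $r-2$, then~\eqref{strong} holds by (i).

Otherwise, (ii) shows that~\eqref{weak} fails, because $\ex_r(n,H)\le vn^{r-1}$ with $v=|V(H)|$. Indeed, an $r$-graph on $[n]$ with more edges than this has a non-empty subgraph in which every $(r-1)$-set has degree zero or greater than $v$. We can embed $H$ there greedily, obtaining the image of $e_i$ from that of $e_{\pi(i)}$ by exchanging one vertex at a time for an unused one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\kappa(F^{(r)})\le k<r$, no vertex lies in all the edges of $F^{(r)}$, and any two of its edges share at most $k-1\le r-2$ vertices. The theorem is trivial for $n<r$, and otherwise follows from Corollary~\ref{c:general}(i).
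\end{proof}

\section{A counterexample to the strong estimate}\label{s:counter}
Like the construction of Morris and Saxton~\cite{MS} for $C_6$, ours gains from many independent local choices. Let $J$ be the following $5$-graph with $15$ edges and $44$ vertices. Start with the three edges
\begin{equation}\label{three}
\{a,b,c,x,x'\},\qquad\{a,b,c,y,y'\},\qquad\{a,b,x,y,z\}
\end{equation}
on eight distinct vertices. For each of the kernels $\{a\}$, $\{a,b\}$ and $\{a,b,c\}$, add a sunflower with four edges, all of whose vertices outside the kernel are new. The configuration~\eqref{three}, and its connection with Theorem~\ref{t:rs}, are due to Frankl and F\"uredi~\cite{FF}.

The vertex $a$ lies in every edge of $J$. Its link $J'$ is a $4$-partite $4$-graph, as one sees by extending the classes $\{b\}$, $\{c,z\}$, $\{x,y'\}$ and $\{y,x'\}$ to the new vertices. Put $\rho=(\log_227)/4$, so that $\rho>1.188$.

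\begin{proposition}\label{p:lower}
$\log_2|\Forb_5(n,J)|\ge\left(\frac{27}{64}\rho-o(1)\right)\binom n4$.
\end{proposition}
\begin{proof}
Split $[n]$ into sets $A$ and $Z$ with $|A|=4\lfloor n/16\rfloor$, and split $A$ into blocks of size four. For each triple $T\subset Z$ and each block $P$, choose a graph on $P$ with no two disjoint edges, and take the $5$-sets $T\cup e$ for all edges $e$ of this graph. The six pairs in $P$ form three perfect matchings, and we may use at most one pair from each, so there are $27$ choices for each $T$ and $P$. As $|A|\binom{|Z|}3=(27/64+o(1))\binom n4$, it suffices to check that the resulting $5$-graphs are $J$-free.

Consider a copy of $J$ in one of them. If $a\in A$, then the four edges of the sunflower with kernel $\{a\}$ contain four distinct further vertices of the block of $a$, which is impossible. So $a\in Z$. The same argument with the kernel $\{a,b\}$ now gives $b\in Z$, and then with $\{a,b,c\}$ it gives $c\in Z$. Hence each of $\{x,x'\}$ and $\{y,y'\}$ lies in a block, and the last edge in~\eqref{three} forces these blocks to coincide. The graph chosen for this block and $T=\{a,b,c\}$ then has two disjoint edges, a contradiction.
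\end{proof}

\begin{proposition}\label{p:upper}
$\ex_5(n,J)\le\left(\frac{27}{64}+o(1)\right)\binom n4$.
\end{proposition}
\begin{proof}
Let $G$ be a $J$-free $5$-graph on $[n]$. Call a set $S$ with $1\le|S|\le4$ \emph{rich} if it is the kernel of a sunflower with $100$ edges in $G$, and \emph{poor} otherwise; vertices are treated as singletons. If $S$ is poor, then a maximal matching in its link gives a set $C(S)$ of at most $400$ vertices, disjoint from $S$, that meets every edge containing $S$. Since the sunflowers of $J$ could be added greedily, we have the following.
\begin{enumerate}
\item[$(*)$] There is no copy of~\eqref{three} in $G$ in which $\{a\}$, $\{a,b\}$ and $\{a,b,c\}$ are all rich.
\end{enumerate}

\begin{claim}\label{c:rich}
Only $o(n^4)$ edges of $G$ contain at most one poor vertex.
\end{claim}
\begin{proof}
Suppose that there are at least $\varepsilon n^4$ such edges, where $\varepsilon>0$ is fixed and $n$ is large. Then $\Omega(n^4)$ of them form a $5$-partite $5$-graph $G'$, with parts $V_1,\dots,V_5$ say. An \emph{$i$-class} is a maximal non-empty set of edges that agree outside $V_i$. Call the index $i$ \emph{rigid} if all $i$-classes have size one, and \emph{free} if they all have size at least $400$.

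We may assume that every index is rigid or free, by the following simple case of an argument of F\"uredi~\cite{Fur}. Repeatedly delete $i$-classes of size less than $400$, for those $i$ that were not rigid at the start. If at least half of $G'$ survives, we are done. If not, some $i$ accounts for at least $|G'|/10$ deleted edges. Keeping just one edge from each deleted $i$-class gives a subgraph with at least $|G'|/4000$ edges in which $i$ is rigid, and we start again with this subgraph. Rigid indices stay rigid in subgraphs, so we restart at most five times.

Three indices, say $3$, $4$ and $5$, are now all rigid or all free. Some pair of vertices, one from $V_1$ and one from $V_2$, has a link $Q$ in $G'$ with $\Omega(n^2)$ edges. At least one of the two vertices is rich; call it $a$, and call the other $b$. To contradict $(*)$, it is enough to find three things in $Q$: a linear triangle $\{c,x,x'\},\{c,y,y'\},\{x,y,z\}$, a sunflower with $100$ edges and kernel $\{c\}$, and $100$ disjoint edges.

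If the three indices are rigid, then $Q$ is linear. Its vertex degrees are at most $n$, so it has $\Omega(n)$ disjoint edges. Only $O(n)$ of its edges contain a vertex of degree less than $100$, and Theorem~\ref{t:rs} gives a linear triangle among the other edges. By linearity, the edges through $c$ form the required sunflower.

If the three indices are free, then any vertex of an edge of $Q$ can be exchanged for a vertex outside any given set of fewer than $400$ vertices. Start from any edge $\{c,x,y\}$. Exchanging each of its vertices separately for a new one gives the triangle. Exchanging both $x$ and $y$ for new vertices, and doing this $100$ times, gives the sunflower. Exchanging all three vertices in the same way gives the disjoint edges.
\end{proof}

Let $A$ be the set of poor vertices. Define a graph $\Lambda$ on $A$ by joining $x$ and $y$ when $x\in C(y)$ and $y\in C(x)$. Its maximum degree is at most $400$.

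\begin{claim}\label{c:pair}
All but $o(n^4)$ edges of $G$ contain an edge of $\Lambda$.
\end{claim}
\begin{proof}
By Claim~\ref{c:rich}, we need only count the edges $e$ that contain two poor vertices $x,y$ but no edge of $\Lambda$. Choose $u\in e\cap C(x)$ and $w\in e\cap C(y)$. We cannot have both $u=y$ and $w=x$, so by symmetry we may assume that $u\ne y$.

Suppose that $u\ne w$. The triple $e\setminus\{u,w\}$ contains $y$, so it leaves $O(1)$ choices for $w$. The set $e\setminus\{u\}$ contains $x$, so it leaves $O(1)$ choices for $u$. There are thus $O(n^3)$ such edges.

Suppose that $u=w$. Let $d(w)$ be the number of $x\in A$ with $w\in C(x)$, so that $\sum_wd(w)\le400n$. The link of every vertex of $G$ is $J'$-free, so $\Delta_1(G)=o(n^4)$ by Theorem~\ref{t:erdos}. The number of edges in this case is therefore at most
\[ \sum_w\min\{d(w)^2n^2,\Delta_1(G)\}\le\sum_wd(w)\,n\sqrt{\Delta_1(G)}=o(n^4).\qedhere \]
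\end{proof}

Consider the pairs $(T,e)$, where $T$ is a triple, $e\in\Lambda$ and $T\cup e\in G$. Call such a pair \emph{good} if every non-empty subset of $T$ is rich and $S\cup e$ is rich for every $2$-set $S\subset T$.

Only $O(n^3)$ pairs are not good. To see this, suppose first that some non-empty $S\subset T$ is poor, so that $C(S)$ meets $T\setminus S$ or $e$. In the former case there are $O(n^2)$ choices for $T$ and $O(n)$ for $e$, and in the latter there are $O(n^3)$ choices for $T$ and then $O(1)$ for $e$. If instead $S\cup e$ is poor for some $2$-set $S\subset T$, then there are $O(n^3)$ choices for $S$ and $e$, and $O(1)$ for the last vertex.

Fix a triple $T=\{a,b,c\}$, and consider the graph on $A$ formed by those $e$ for which $(T,e)$ is good. Suppose that it contains a path $x'xyy'$. As $\{a,b,x,y\}$ is rich, it extends to an edge of $G$ by a vertex $z\notin\{c,x',y'\}$, and this contradicts $(*)$. So every component of this graph is a star or a triangle, and the graph has at most $|A|$ edges. It has no edges unless $T$ is disjoint from $A$. By Claim~\ref{c:pair},
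\[ |G|\le|A|\binom{n-|A|}{3}+o(n^4)\le\left(\frac{27}{64}+o(1)\right)\binom n4, \]
since $\alpha(1-\alpha)^3\le27/256$ for $0\le\alpha\le1$.
\end{proof}

It remains to get rid of the vertex common to all the edges.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $H$ consist of two vertex-disjoint copies of $J$. Every edge of $H$ has a vertex of degree one, and deleting one such vertex from each edge leaves distinct $4$-sets. Hence $H=F^{(5)}$ for a $4$-graph $F$ whose edges have no common vertex. In particular, $\ex_5(n,H)\ge\binom{n-1}{4}$.

Let $G$ be an $H$-free $5$-graph on $[n]$, and put $\eta=\ex_4(n,J')+44n^3=o(n^4)$. At most one vertex of $G$ has degree greater than $\eta$. Indeed, given two such vertices $w$ and $w'$, we could find a copy of $J$ with $a=w$ that avoids $w'$, and then a copy with $a=w'$ that avoids the first copy. Also, if $G$ contains a copy of $J$, then deleting its $44$ vertices leaves a $J$-free $5$-graph. Whether or not $G$ contains $J$, we get $|G|\le\ex_5(n,J)+\binom{n-1}4+43\eta$. By Proposition~\ref{p:upper},
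\[ \ex_5(n,H)\le\left(\frac{91}{64}+o(1)\right)\binom n4. \]

On the other hand, adding any set of edges through the vertex $n$ to a $J$-free $5$-graph on $[n-1]$ gives an $H$-free $5$-graph. By Proposition~\ref{p:lower},
\[ \log_2|\Forb_5(n,H)|\ge\left(\frac{64+27\rho}{64}-o(1)\right)\binom n4. \]
The theorem follows, because $(64+27\rho)/91>96/91>1.05$.
\end{proof}

\section{Conclusion}\label{s:conc}
The bound~\eqref{explicit} has two further consequences. First, it is explicit enough to let the uniformity grow. Let $F$ be as in Theorem~\ref{t:main}, with $m$ edges. For $H=F^{(r)}$ we have $s=k$ and $\beta\le2m^22^{mr}$, while $\ex_r(n,F^{(r)})\ge(n/r)^{r-1}$. Hence
\[ \log_2|\Forb_r(n,F^{(r)})|=\left(1+O\left(\frac{\log n}{n}\right)\right)\ex_r(n,F^{(r)}) \]
whenever $k+2\le r\le2^{-m-1}n$, with an implicit constant depending only on $F$.

Second, let $\kappa(H)\le s<r$, and suppose that $p\,\ex_r(n,H)/(n^s\log n)\to\infty$. Chernoff's inequality and a union bound over $\Max_r(n,H)$ show that, with high probability, the largest $H$-free subgraph of the binomial random $r$-graph $G^{(r)}_{n,p}$ has $(1+o(1))p\,\ex_r(n,H)$ edges. This extends a theorem of Jiang and Longbrake~\cite{JL} about hypertrees.

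For expansions of graphs other than stars, the only case of~\eqref{strong} that Theorem~\ref{t:main} leaves open is that in which $r=3$ and $\ex_3(n,F^{(3)})/n^2$ does not tend to infinity. Does~\eqref{strong} always hold there? It does for cycles by~\cite{BGM} and for forests by Corollary~\ref{c:general}, but Theorem~\ref{t:counter} shows that a general proof would have to use something specific to small uniformity.

\end{document}
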